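\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbf}{\mathbb{F}}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\begin{document}

\title{Control in additive combinatorics: new bounds and limitations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We improve the known estimates for the additive energy, the sumset, and the difference set of a set with $L^3$ control $\kappa$. For example, $\abs{A-A}\gg_\epsilon\kappa^{-49/81+\epsilon}\abs{A}$. We also construct sets of integers with $\abs{A\pm A}\ll_\epsilon\kappa^{-2/3-\epsilon}\abs{A}$, which disproves a conjecture of Bloom.
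\end{abstract}

\maketitle

\section{Introduction}
Let $G$ be an arbitrary abelian group. Its subsets are always taken to be finite and non-empty, and functions and random variables on it have finite support. Our subject is the following parameter, named by Bloom \cite{Bl25}.

\begin{definition}[Control]
The control of $A\subseteq G$ is the least $\kappa$ such that every $B\subseteq G$ satisfies
\[\sum_x 1_A\ast 1_B(x)^3\leq \kappa\abs{A}^2\abs{B}^2.\]
\end{definition}

One always has $\abs{A}^{-1}\leq\kappa\leq1$, and convex sets of reals come within a logarithm of the lower bound. Write $E(A)=\sum_x1_A\ast1_A(x)^2$ for the additive energy. H\"older's inequality gives $E(A)\leq\kappa^{1/2}\abs{A}^3$ and $\abs{A\pm A}\geq\kappa^{-1/2}\abs{A}$. The main theorem of \cite{Bl25} raises the exponent $1/2$ to $27/50$ for the energy, $11/19$ for sums, and $2506/4175$ for differences. We improve all three exponents.

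\begin{theorem}\label{th-main}
Let $A$ have control $\kappa$ and let $\epsilon>0$. Then
\[E(A)\ll_\epsilon\kappa^{597/1105-\epsilon}\abs{A}^3,\]
\[\abs{A+A}\gg_\epsilon\kappa^{-4061/6907+\epsilon}\abs{A},\]
and
\[\abs{A-A}\gg_\epsilon\kappa^{-49/81+\epsilon}\abs{A}.\]
\end{theorem}

These exponents are approximately $0.54027$, $0.58795$, and $0.60494$. The previous records were $0.54$ (Bloom \cite{Bl25}), $0.58763\ldots$ (Jia and Shen \cite{JiSh26}), and $149/248\approx0.60081$ (Zhi \cite{Zh26}). The first two gains are slight. The third multiplies the known excess over the Schoen--Shkredov exponent $3/5$ by about six. The proofs use only Shannon entropy, and the factors $\kappa^{\pm\epsilon}$ can be replaced by powers of $\log(2/\kappa)$.

We also show that the best possible exponents are much smaller than had been expected.

\subsection{Limitation 1: Sums and differences}
Bloom \cite[Conjecture 1]{Bl25} conjectured that $\abs{A\pm A}\gg_\epsilon\kappa^{-1+\epsilon}\abs{A}$. This would imply Erd\H{o}s's conjecture on sums of convex sets, as well as a sum-product exponent of $3/2$. It is false for both signs, even in the integers.

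\begin{theorem}\label{th-rank}
There are arbitrarily large $A\subset\bbz$ with control $\kappa\ll\abs{A}^{-1}\log\abs{A}$ and
\[\abs{A+A}+\abs{A-A}\ll\abs{A}^{5/3}.\]
In particular $\abs{A\pm A}\ll_\epsilon\kappa^{-2/3-\epsilon}\abs{A}$ for every $\epsilon>0$.
\end{theorem}

Cushman, Demeter, and Wu \cite{CDW26} proved that convex sets satisfy $\abs{A-A}\gg_\epsilon\abs{A}^{5/3-\epsilon}$, using more about these sets than their control. By Theorem~\ref{th-rank}, control alone can never give more than this.

\subsection{Limitation 2: Additive energy}
It is shown in \cite{Bl25} that the exponent for the energy is at most $\log(27/16)/\log2\approx0.7549$. We lower this ceiling.

\begin{theorem}\label{th-ball}
Let $\theta=\log(27/16)/\log(64/27)\approx0.6063$. There are sets $A\subset\bbr$ with arbitrarily small control $\kappa$ such that
\[E(A)\gg\kappa^{\theta}(\log(1/\kappa))^{-2}\abs{A}^3.\]
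\end{theorem}

The optimal exponents for the energy, sums, and differences therefore lie in
\[[0.5402,\,0.6063],\qquad[0.5879,\,2/3],\qquad\text{and}\qquad[0.6049,\,2/3].\]
We have not determined any of them. In particular, we do not know whether Bloom's conjecture becomes true with $2/3$ in place of $1$.

Section~\ref{sec-control} reviews earlier work and translates control into entropy. Section~\ref{sec-lim} proves Theorems~\ref{th-rank} and \ref{th-ball}. Theorem~\ref{th-main} occupies Sections~\ref{sec-apps} and \ref{sec-bounds}.

\subsection{Notation and conventions}
We write $f\ast g(x)=\sum_yf(x-y)g(y)$, and take norms and inner products with respect to counting measure. Constants implied by $\ll$ and $O(\cdot)$ are absolute unless a subscript says otherwise.

Let $H$ denote Shannon entropy. Given $A$, put $N=\abs{A}$, and for $G$-valued random variables define
\[\hh(Z_1,\ldots,Z_j\mid W)=H(Z_1,\ldots,Z_j\mid W)-j\log N,\]
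and similarly without $W$. This quantity obeys the chain rule, does not increase under further conditioning, and is unchanged by invertible integer linear substitutions in the $Z_i$. If $Z$ takes values in $S$ then $\hh(Z\mid W)\leq\log(\abs{S}/N)$. A \emph{step} is a random variable which takes all its values in $A$ or all its values in $-A$. Thus $\hh(X\mid W)\leq0$ for every step $X$.

We use two standard constructions. A \emph{copy of $Z$ over $W$} is a variable $Z'$ such that $(Z',W)$ has the law of $(Z,W)$, and $Z,Z'$ are conditionally independent given $W$. It satisfies $H(Z,Z',W)=2H(Z,W)-H(W)$. Next, suppose that a variable $V$ in some family has the law of $X_1+X_2$. To \emph{resample} $V=X_1+X_2$ is to adjoin a pair with the law of $(X_1,X_2)$ and with sum $V$, conditionally independent of the family given $V$. This adds $\hh(X_1\mid X_1+X_2)$ to the normalised entropy of the family.

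\section{Control}\label{sec-control}

\subsection{Earlier work}
Schoen and Shkredov \cite{ScSh11} obtained the exponent $3/5$ for differences by counting triangles in $A-A$. Shkredov \cite{Sh13} obtained $7/13$ for the energy, and Rudnev and Stevens \cite{RuSt22} obtained $11/19$ for sums. These results were stated for convex sets, but the proofs use only control. Bloom \cite{Bl25} improved the first two by bounding $\norm{1_A\ast1_S}_{3/2}$ for sets $S$ of popular differences. Cushman \cite{Cu25} made further progress for convex sets, and his argument gives $17/29$ for sums under control \cite{ZWZ26,Zh26}. The current records for differences and sums \cite{Zh26,JiSh26} build on these ideas.

Much of our argument is an entropic rendering of this work. Inequality \eqref{eq-star} is the triangle count of \cite{ScSh11}, and Lemma~\ref{lem-sumapp} follows \cite{RuSt22,Cu25}. Lemmas~\ref{lem-popular}, \ref{lem-enapp}, \ref{lem-double}, and \ref{lem-enphi}, and the rearrangement leading to \eqref{eq-diffT}, are modelled on \cite[Sections 4 and 5]{Bl25}. The use of two steps of opposite signs, in Lemmas~\ref{lem-sum} and \ref{lem-sumphi}, appears in \cite{JiSh26}. The new ingredients are Lemma~\ref{lem-key}, which drives the gains for sums and differences, and Lemma~\ref{lem-psi}, which drives the gain for the energy.

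\subsection{Control and entropy}
The next lemma is our only use of control. Its second half is the usual passage from a convolution inequality to an entropy inequality (see \cite{CaCo09}).

\begin{lemma}\label{lem-entropy}
If $A$ has control $\kappa$ then there is $L\geq\log(1/\kappa)-6\log\log(3/\kappa)-O(1)$ such that, for every step $X$ and every $Z$ jointly distributed with it,
\begin{equation}\label{eq-control}
\hh(X\mid Z)\leq\tfrac23\hh(Z+X)-\tfrac13\hh(Z)-\tfrac13L.
\end{equation}
\end{lemma}
\begin{proof}
Let $f,g\geq0$ with $\norm{f}_{3/2}=\norm{g}_{3/2}=1$. List the support of $f$ in decreasing order of value, and let $B_i$ consist of the points with position in $[2^i,2^{i+1})$. Then $\abs{B_i}\leq2^i$ and $f\leq2^{-2i/3}$ on $B_i$. Define $C_j$ from $g$ in the same way. Control and the trivial bounds give
\[\langle1_A\ast1_{B_i},1_{C_j}\rangle\leq\min\big(\kappa^{1/3}N^{2/3}2^{2(i+j)/3},\,N2^i,\,N2^j,\,2^{i+j}\big).\]
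Put $u=i-\log_2N$ and $v=j-\log_2N$. The contribution of $(i,j)$ to $\langle1_A\ast f,g\rangle$ is at most
\[N^{2/3}\min(\kappa,2^{u-2v},2^{v-2u},2^{u+v})^{1/3}\leq N^{2/3}\min\big(\kappa^{1/3},2^{-\max(\abs{u},\abs{v})/4}\big).\]
Summing, $\langle1_A\ast f,g\rangle\leq e^{-L/3}N^{2/3}$, where $e^{-L/3}$ is a constant multiple of $\kappa^{1/3}\log^2(3/\kappa)$.

After negating both variables if necessary, we may assume that $X\in A$. Let $f^{3/2}$, $g^{3/2}$, and $P$ be the laws of $Z$, $Z+X$, and $(Z,X)$. By Jensen's inequality
\[H(Z,X)-\tfrac23H(Z)-\tfrac23H(Z+X)=\mathbb{E}\log\frac{f(Z)g(Z+X)}{P(Z,X)}\leq\log\langle1_A\ast f,g\rangle,\]
and this rearranges to \eqref{eq-control}.
\end{proof}

We keep this meaning of $L$ for the rest of the paper.

\begin{lemma}
For any jointly distributed steps $X_1,X_2,X_3$ and any $Z$,
\begin{align}
\hh(Z,X_1,X_2,X_3)&\leq\tfrac23\textstyle\sum_i\hh(Z+X_i)-L,\label{eq-three}\\
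\hh(X_1-X_3,X_2-X_3)&\geq L+2\hh(X_1,X_2,X_3).\label{eq-star}
\end{align}
\end{lemma}
\begin{proof}
For \eqref{eq-three}, bound the left side by $\hh(Z)+\sum_i\hh(X_i\mid Z)$ and apply \eqref{eq-control}. For \eqref{eq-star}, take a copy $(X_1',X_2',X_3')$ over $(X_1-X_3,X_2-X_3)$. Then $Z=X_i'-X_i$ does not depend on $i$, and
\[\hh(Z,X_1,X_2,X_3)=2\hh(X_1,X_2,X_3)-\hh(X_1-X_3,X_2-X_3).\]
Each $Z+X_i$ is a step, so this is at most $-L$ by \eqref{eq-three}.
\end{proof}

To a sum $V=X_1+X_2$ of two steps, with a specified joint law, we attach
\[\sigma(V)=\hh(V)\qquad\text{and}\qquad\rho(V)=-\hh(X_1\mid V)=\hh(V)-\hh(X_1,X_2).\]
These measure the size of $V$ and its unpopularity. We drop the argument when it is clear. Note that $\rho\geq\sigma$, and that $-V$ has the same parameters as $V$.

\begin{lemma}
Let $V=X_1+X_2$ be a sum of two steps and let $X_3$ be a third step. Then
\begin{align}
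3\rho-\sigma&\geq L,\label{eq-pop}\\
2\hh(X_1+X_2+X_3)-3\hh(X_1,X_2,X_3)&\geq L+3\rho-2\sigma.\label{eq-triple}
\end{align}
Moreover, for any coupling of $V$ with a variable $Z$,
\begin{align}
\hh(Z,V)&\leq\rho+\tfrac23\hh(Z+V)+\tfrac56\hh(Z)-\tfrac12L,\label{eq-two}\\
\hh(Z,V)-\tfrac13\hh(Z+V)&\leq\tfrac12(\sigma+\rho)+\tfrac{11}{12}\hh(Z)-\tfrac14L.\label{eq-mix}
\end{align}
\end{lemma}
\begin{proof}
By \eqref{eq-control}, $\sigma-\rho=\hh(X_1,X_2)\leq\frac23\sigma+\frac23\hh(X_2)-\frac13L$, which gives \eqref{eq-pop}. Similarly
\[\hh(X_1,X_2,X_3)+\rho\leq\hh(V,X_3)\leq\tfrac23\hh(V+X_3)+\tfrac23\sigma-\tfrac13L,\]
which is \eqref{eq-triple}. Now resample $V=X_1+X_2$ in the pair $(Z,V)$. We have
\[\hh(Z,V)-\rho=\hh(Z,X_1,X_2)\leq\hh(Z,X_1)+\hh(X_2\mid Z+X_1),\]
so by \eqref{eq-control}
\begin{equation}\label{eq-raw}
\hh(Z,V)\leq\rho+\tfrac23\hh(Z+V)-\tfrac13L+\big(\hh(Z,X_1)-\tfrac13\hh(Z+X_1)\big).
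\end{equation}
Averaging \eqref{eq-control} with $\hh(X_1\mid Z)\leq0$ shows that the bracket is at most $\frac56\hh(Z)-\frac16L$. This proves \eqref{eq-two}. Finally, \eqref{eq-mix} is the average of \eqref{eq-two} and $\hh(Z,V)\leq\hh(Z)+\sigma$.
\end{proof}

\section{Limitations of control}\label{sec-lim}

\subsection{Limitation 1: Sums and differences}
Let $p$ be an odd prime, let $G\cong\bbf_p^6$ be the group of symmetric $3\times3$ matrices over $\bbf_p$, and put
\[A_0=\{xx^T:x\in\bbf_p^3\setminus\{0\}\}.\]
Then $\abs{A_0}=(p^3-1)/2$. Every element of $A_0\pm A_0$ is a zero of the determinant, so $\abs{A_0\pm A_0}\leq3p^5$. Rank one matrices are a known source of small sumsets (see for example \cite{CCS26}); the point here is that $A_0$ also has almost optimal control. We prove this by Christ's method of refinements \cite{Ch98}.

\begin{lemma}\label{lem-inc}
For all $B,C\subseteq G$ we have $\langle1_{A_0}\ast1_B,1_C\rangle\ll p\abs{B}^{2/3}\abs{C}^{2/3}$.
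\end{lemma}
\begin{proof}
We first bound two representation functions. A non-zero $M$ has at most $2p$ representations as $xx^T-yy^T$, since each gives a factorisation of the quadratic form of $M$ into the linear forms $x+y$ and $x-y$. An invertible $M$ has at most $2p^3$ representations as $xx^T-yy^T+zz^T$. Indeed, such a representation reads $M=PJP^T$ with $P=(x\ y\ z)$ and $J=\mathrm{diag}(1,-1,1)$, so the solutions $P$, if any, form a coset of an orthogonal group of order $2p(p^2-1)$.

Join $b\in B$ to $c\in C$ when $c-b\in A_0$, and suppose this bipartite graph has $I>0$ edges. Put $\alpha=I/(2\abs{B})$ and $\beta=I/(2\abs{C})$. Our aim is equivalent to
\begin{equation}\label{eq-aim}
I\gg\alpha^2\beta^2p^{-3}.
\end{equation}
Repeatedly delete vertices of $B$ of degree less than $\alpha$ and vertices of $C$ of degree less than $\beta$. Fewer than $I$ edges are lost, so a non-empty subgraph remains. We count walks in it from a fixed $b\in B$.

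If $\beta<2$ then \eqref{eq-aim} follows from $I\geq\alpha$ and $\alpha\leq p^3$. If $2\leq\beta<2p^2$ then at least $\alpha\beta/2$ walks of length two end away from $b$. Hence $\abs{B}\geq\alpha\beta/(4p)$, and $I=2\alpha\abs{B}\gg\alpha^2\beta/p$, which implies \eqref{eq-aim}. The case $\alpha<2p^2$ is symmetric.

Suppose finally that $\alpha,\beta\geq2p^2$. Consider walks of length three with steps $xx^T$, $-yy^T$, $zz^T$, where $x,y,z$ are linearly independent. Independence excludes at most $p^2$ edges at each stage, so there are at least $\alpha^2\beta/4$ such walks. At most $2p^3$ of them share an endpoint. Hence $I=2\beta\abs{C}\gg\alpha^2\beta^2p^{-3}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-rank}]
Apply Lemma~\ref{lem-inc} to $C=\{x:1_{A_0}\ast1_B(x)\in[\lambda,2\lambda)\}$ to get $\lambda^3\abs{C}\ll p^3\abs{B}^2$. Only $O(\log p)$ dyadic $\lambda$ occur, so $A_0$ has control $O(p^{-3}\log p)$.

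To pass to the integers, let $\psi(n)\in\bbf_p^6$ list the last six base $p$ digits of $n\geq0$, and put $A=\{0\leq n<p^6:\psi(n)\in A_0\}$. Adding or subtracting digit by digit, without carries, shows that $\abs{A\pm A}\leq2^6\abs{A_0\pm A_0}\ll\abs{A}^{5/3}$. If $B\subseteq[0,p^6)$ then $1_A\ast1_B$ is supported on $[0,2p^6)$, where $\psi$ is two-to-one. Allowing for carries,
\[1_A\ast1_B(n)\leq\sum_{e\in\{0,1\}^6}1_{A_0}\ast1_{\psi(B)}(\psi(n)-e).\]
Thus $\sum_n1_A\ast1_B(n)^3\ll p^3(\log p)\abs{B}^2$. A general $B\subset\bbz$ can be cut into blocks lying in consecutive intervals of length $p^6$. At most two blocks contribute to any $1_A\ast1_B(n)$, so the same bound holds for $B$.
\end{proof}

\subsection{Limitation 2: Additive energy}
As in \cite{Bl25}, the example is a high-dimensional ball, whose energy was studied by Shao \cite{Sh14} and Mazur \cite{Ma16}. We bound its control directly by the sharp Young inequality of Beckner \cite{Be75}, a case of which states that on $\bbr^d$
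\begin{equation}\label{eq-young}
\norm{f\ast g}_{L^3}\leq(3/4)^{d/2}\norm{f}_{L^{3/2}}\norm{g}_{L^{3/2}}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th-ball}]
Let $K\subset\bbr^d$ be the unit ball, of volume $v_d$, and let $A=\bbz^d\cap RK$ with $R$ large in terms of $d$. Given $B\subset\bbz^d$, put $A'=(R+\sqrt d)K$ and $B'=B+[0,1)^d$. The continuous convolution $1_{A'}\ast1_{B'}$ is at least $1_A\ast1_B(x)$ throughout $x+[0,1)^d$. By \eqref{eq-young}, $A$ has control $\kappa\leq2(27/64)^{d/2}$.

If $\abs{x}\leq2/\sqrt3$ then $K\cap(K+x)$ contains a double cone of height at least $4/5$ over a $(d-1)$-dimensional ball of radius $\sqrt{2/3}$. Since $v_d\leq2v_{d-1}$, its volume is $\gg d^{-1}(2/3)^{d/2}v_d$. As $R\to\infty$,
\[\frac{E(A)}{\abs{A}^3}\longrightarrow v_d^{-3}\int\mathrm{vol}(K\cap(K+x))^2\,dx\gg d^{-2}(2/3)^d(4/3)^{d/2}=d^{-2}(16/27)^{d/2}.\]
Here $(16/27)^{d/2}\geq(\kappa/2)^\theta$ and $d\ll\log(1/\kappa)$. Finally, embed $\bbz^d$ as a subgroup of $\bbr$. This does not change the control, as one sees by splitting $B$ into cosets.
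\end{proof}

\section{From additive structure to sums of three steps}\label{sec-apps}
Fix a probability law $\nu$ on $A$. By a \emph{difference} we mean a variable $B=Y_1-Y_2$, together with a joint law of $(Y_1,Y_2)$ whose marginals are both $\nu$. It is \emph{symmetric} if $(Y_2,Y_1)$ has the same law. Define
\[\Phi(B)=\max\big(\hh(B,X)-\tfrac13\hh(B+X)\big),\]
the maximum being over all couplings of $B$ with a variable $X$ of law $\nu$. This is the analogue of $\log\norm{1_A\ast1_S}_{3/2}$ in \cite{Bl25}. Here and below, extrema are attained by compactness. If $B_1$ and $B_2$ both have the law of $B$, then \eqref{eq-raw} with $Z=B_1$ and $V=-B_2$ gives
\begin{equation}\label{eq-phi}
\hh(B_1,B_2)\leq\rho(B)+\Phi(B)-\tfrac13L+\tfrac23\hh(B_1-B_2).
\end{equation}

\subsection{Small sumsets and difference sets}\label{sec-hex}
In this subsection $\nu$ is uniform. Fix $s\in\{1,-1\}$, and define $k$ by $\abs{A+sA}=e^kN$. Let
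\[m=\min\big(3\rho(B)-2\sigma(B)\big),\]
the minimum being over all differences. The expression $3\rho-2\sigma=-3\hh(Y_1\mid B)-2\hh(B)$ is convex in the law of $(Y_1,Y_2)$ and invariant under swapping the two variables. The minimum is therefore attained by a symmetric difference.

Let $B=Y_1-Y_2$ be any symmetric difference, let $Y_3$ be uniform on $A$ and independent of $(Y_1,Y_2)$, and put $P_i=Y_i+sY_3$. Since $\hh(Y_1,Y_2,Y_3)=\sigma-\rho$, inequality \eqref{eq-star} gives $\hh(P_1,P_2)\geq L-2(\rho-\sigma)$. Resample, one after another,
\[P_1=a_1+sa_2,\qquad P_2=a_3+sa_4,\qquad P_1-P_2=b_1-b_2.\]
Here $(a_1,a_2)$ and $(a_3,a_4)$ are uniform on $A^2$, and $(b_1,b_2)$ has the law of $(Y_1,Y_2)$. The first two resamplings each add $-\hh(P_1)\geq-k$, and the third adds $-\rho$. Hence
\begin{align}
\hh(a_1,a_2,a_3,a_4)&\geq L-2(\rho-\sigma)-2k,\label{eq-pent}\\
\hh(a_1,a_2,a_3,a_4,b_1)&\geq L-(3\rho-2\sigma)-2k.\label{eq-hex}
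\end{align}
The law of the six variables is invariant under exchanging $(a_1,a_2,b_1)$ with $(a_3,a_4,b_2)$. When $s=1$ it is also invariant under exchanging $a_1$ with $a_2$, and under exchanging $a_3$ with $a_4$.

\begin{lemma}\label{lem-hex}
Perform this construction with a symmetric $B$ attaining $m$. If $s=-1$ consider the triple $(a_1,-a_2,b_2)$. If $s=1$ consider either $(a_1,a_2,-b_1)$ or $(a_1,-a_3,-b_1)$. Let $-\gamma$ be the normalised entropy of the triple and $\eta$ that of its sum. Whenever $\beta\geq2\alpha\geq0$,
\[\alpha\eta+\beta\gamma\leq(2\beta-3\alpha)(2k+m-L)-(\beta-2\alpha)(L+m).\]
\end{lemma}
\begin{proof}
The linear relation between the six variables can be written as
\begin{align*}
a_1-a_2+b_2&=a_3-a_4+b_1&&(s=-1),\\
a_1+a_2-b_1&=a_3+a_4-b_2&&(s=1),\\
a_1-a_3-b_1&=a_4-a_2-b_2&&(s=1).
\end{align*}
In each line the two triples have the same law, by the symmetries above. As they have the same sum, the left side of \eqref{eq-hex} is at most $-2\gamma-\eta$. Thus $\eta+2\gamma\leq2k+m-L$. Each triple contains two uniform steps of opposite signs, so $2\eta+3\gamma\geq L+m$ by \eqref{eq-triple}. The lemma follows from the identity
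\[\alpha\eta+\beta\gamma=(2\beta-3\alpha)(\eta+2\gamma)-(\beta-2\alpha)(2\eta+3\gamma).\qedhere\]
\end{proof}

\begin{lemma}\label{lem-sumapp}
If $s=1$ then there is a symmetric difference $B$ with $2\rho-\sigma\leq k$ and
\[\Phi(B)\geq\tfrac43L+\tfrac13m-2(\rho-\sigma)-2k.\]
\end{lemma}
\begin{proof}
Let $(Y_1,Y_1')$ be uniform on $A^2$, and let $(Y_2,Y_2')$ be a copy over $Y_1+Y_1'$. Put $B=Y_1-Y_2=Y_2'-Y_1'$. The pairs $(Y_1,Y_2)$, $(Y_2,Y_1)$, and $(Y_2',Y_1')$ have the same law, so $B$ is symmetric and
\[-k\leq-\hh(Y_1+Y_1')=\hh(B,Y_1,Y_2')\leq\sigma-2\rho.\]
Perform the construction with this $B$, and put $T=a_1-a_3+a_2=(P_1-P_2)+a_4$. By \eqref{eq-triple}, $\hh(a_1,a_2,a_3)\leq\frac23\hh(T)-\frac13(L+m)$. Since $P_1-P_2$ has the law of $B$, we also have $\hh(a_4\mid T)\leq\Phi(B)-\frac23\hh(T)$. Add these and compare with \eqref{eq-pent}.
\end{proof}

\subsection{Large energy}\label{sec-en}
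Define $t$ by $E(A)=e^{-t}N^3$. Choose a solution of $u_1-u_2=u_3-u_4$ in $A$ uniformly at random. The four variables have a common law, which we now take as $\nu$. Put $U=u_1-u_2$, so that $2\rho(U)-\sigma(U)=t$. For any difference $B=Y_1-Y_2$, copying $(Y_1,Y_2)$ over $B$ produces a random additive quadruple of normalised entropy $\sigma-2\rho$. Hence
\begin{equation}\label{eq-t}
2\rho(B)-\sigma(B)\geq t.
\end{equation}

\begin{lemma}\label{lem-popular}
Let $X$ have law $\nu$ and let $Z$ be arbitrary. There is a variable $Y$ such that $(Z,Y)$ has the law of $(Z,X)$, and a difference $V$ equal to $X-Y$, such that
\[\hh(Z,X,Y)\geq2\hh(Z,X)-\hh(Z)-t+\rho(V).\]
\end{lemma}
\begin{proof}
Adjoin $X^*$, conditionally independent of $Z$ given $X$, so that $(X,X^*)$ has the law of $(u_1,u_2)$. This adds $\hh(u_2\mid u_1)\geq\sigma(U)-\rho(U)$. Let $(Y,Y^*)$ be a copy of $(X,X^*)$ over $(Z,X-X^*)$. Then
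\[\hh(Z,X,Y,X^*)\geq2\big(\hh(Z,X)+\sigma(U)-\rho(U)\big)-\hh(Z)-\sigma(U)=2\hh(Z,X)-\hh(Z)-t.\]
Take $V=X^*-Y^*$, which equals $X-Y$, and note that $\hh(X^*\mid Z,X,Y)\leq-\rho(V)$.
\end{proof}

Let $\Omega$ be the maximum of $\Phi(B)-2\rho(B)$ over all differences $B$.

\begin{lemma}\label{lem-enapp}
We have $\Omega\geq3L-7t$.
\end{lemma}
\begin{proof}
Let $\rho,\sigma$ refer to $U$. Apply Lemma~\ref{lem-popular} with $(Z,X)=(u_2,u_1)$, and then \eqref{eq-star}, to get
\[\hh(X-Z,Y-Z)\geq L-4(\rho-\sigma)-2t+2\rho(V).\]
Both $X-Z$ and $Y-Z$ have the law of $U$. By \eqref{eq-phi} and \eqref{eq-pop}, the left side is at most
\[\rho+\Phi(U)-\tfrac13L+\tfrac23\sigma(V)\leq3\rho+\Omega-L+2\rho(V).\]
Thus $\Omega\geq2L-2t-(7\rho-4\sigma)$. Finally, $7\rho-4\sigma=5(2\rho-\sigma)-(3\rho-\sigma)\leq5t-L$.
\end{proof}

\section{Bounding sums of three steps}\label{sec-bounds}

\subsection{A bound useful for $\abs{A\pm A}$}
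We return to the setting of Section~\ref{sec-hex}. When $k=m=\frac35L$, the proof of Lemma~\ref{lem-hex} forces $\gamma=0$ and $\eta=\frac45L$. The following inequality excludes this possibility. It counts pairs of points joined by two paths of length two and one of length four, and applies control at each of the two points.

\begin{lemma}\label{lem-key}
Let $X,Y,Z,W$ be steps, with $W$ uniform on $A$ or on $-A$. Put $T_1=X+Z+W$ and $T_2=Y+Z+W$. Then
\[2\hh(X,Y,Z,W)+\hh(X,Y,Z)-\hh(T_1,T_2)\leq\tfrac23\hh(X+Z)+\tfrac23\hh(Y+Z)-\tfrac13m-2L.\]
\end{lemma}
\begin{proof}
Take a copy $(X',Y',Z',W')$ over $(T_1,T_2)$, and put $R=Z+W-W'$. Then
\[R+X=X'+Z',\qquad R+Y=Y'+Z',\qquad R-Z=W-W'.\]
The eight variables determine, and are determined by, $(R,X,Y,Z,W,Z')$. The chain rule therefore gives
\begin{multline*}
2\hh(X,Y,Z,W)-\hh(T_1,T_2)\\
\leq\hh(R,X,Y,Z)+\hh(W\mid W-W')+\hh(Z'\mid X'+Z',Y'+Z').
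\end{multline*}
By \eqref{eq-three}, applied to the steps $X,Y,-Z$, the first term on the right is at most
\[\tfrac23\hh(X+Z)+\tfrac23\hh(Y+Z)+\tfrac23\hh(W-W')-L.\]
By the definition of $m$,
\[\tfrac23\hh(W-W')+\hh(W\mid W-W')\leq-\tfrac13m.\]
The last term equals $\hh(X,Y,Z)-\hh(X+Z,Y+Z)$, which is at most $-L-\hh(X,Y,Z)$ by \eqref{eq-star}.
\end{proof}

In both applications $X$ and $Y$ are conditionally independent given $(Z,W)$, and $\hh(X,Z)=0$. Write $\gamma_1=-\hh(X,Z,W)$ and $\gamma_2=-\hh(Y,Z,W)$. Since $\hh(Z,W)\leq0$, we have $\hh(Y\mid X,Z,W)\geq-\gamma_2$, and so
\begin{equation}\label{eq-costs}
\hh(X,Y,Z,W)\geq-\gamma_1-\gamma_2\qquad\text{and}\qquad\hh(X,Y)\geq\hh(X,Y,Z)\geq-\gamma_2.
\end{equation}

\begin{lemma}\label{lem-diff}
If $s=-1$ then $65k+16m\geq49L$.
\end{lemma}
\begin{proof}
Let $(X,Z,W)=(a_1,-a_2,b_2)$ and $\gamma,\eta$ be as in Lemma~\ref{lem-hex}, and let $Y$ be a copy of $X$ over $(Z,W)$. Both $X+Z$ and $Y+Z$ lie in $A-A$, so Lemma~\ref{lem-key} and \eqref{eq-costs} give
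\begin{equation}\label{eq-difflow}
\hh(T_1,T_2)\geq2L-5\gamma-\tfrac43k+\tfrac13m.
\end{equation}

For an upper bound, put $V=T_2-T_1=Y-X$, so that $\hh(V)\leq k$. The difference $X+Z$ has $\rho=\sigma=k_0$, say, and $\hh(X+Z,W)\geq k_0-\gamma$. In the pair $(T_1,T_2)$, resample $T_1=S+W_1$, where $(S,W_1)$ has the law of $(X+Z,W)$. Then
\[\hh(V,S,W_1)\geq\hh(T_1,T_2)+k_0-\gamma-\eta.\]
On the other hand $T_2=(V+S)+W_1$, so \eqref{eq-control} and \eqref{eq-mix} give
\begin{align*}
\hh(V,S,W_1)&\leq\hh(V,S)+\hh(W_1\mid V+S)\\
&\leq\hh(V,S)-\tfrac13\hh(V+S)+\tfrac23\eta-\tfrac13L
\leq k_0+\tfrac{11}{12}k+\tfrac23\eta-\tfrac7{12}L.
\end{align*}
Hence
\begin{equation}\label{eq-diffT}
\hh(T_1,T_2)\leq\tfrac53\eta+\gamma+\tfrac{11}{12}k-\tfrac7{12}L.
\end{equation}
Combining \eqref{eq-difflow}, \eqref{eq-diffT}, and Lemma~\ref{lem-hex},
\[\tfrac{31}{12}L-\tfrac94k+\tfrac13m\leq\tfrac53\eta+6\gamma\leq7(2k+m-L)-\tfrac83(L+m).\]
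This rearranges to the claim.
\end{proof}

\begin{lemma}\label{lem-sum}
If $s=1$ then $100k+29m\geq78L$.
\end{lemma}
\begin{proof}
In the notation of Lemma~\ref{lem-hex}, let $(X,Z,W)=(a_2,a_1,-b_1)$. Choose $Y$, conditionally independent of $X$ given $(Z,W)$, so that $(Y,Z,W)$ has the law of $(-a_3,a_1,-b_1)$. Write $\eta_i=\hh(T_i)$. Lemma~\ref{lem-hex} applies to both $(\gamma_1,\eta_1)$ and $(\gamma_2,\eta_2)$.

We have $\hh(X+Z)\leq k$. By \eqref{eq-triple} and $\rho\geq\sigma$, we have $\hh(Y+Z)\leq2\eta_2+3\gamma_2-L$. Since $T_1-T_2=X-Y$ lies in $A+A$, inequality \eqref{eq-costs} gives $\rho(X-Y)\leq k+\gamma_2$. Hence, by \eqref{eq-two},
\[\hh(T_1,T_2)\leq k+\gamma_2+\tfrac23\eta_1+\tfrac56\eta_2-\tfrac12L.\]
Inserting these estimates and \eqref{eq-costs} into Lemma~\ref{lem-key}, and then using Lemma~\ref{lem-hex} twice, we obtain
\begin{align*}
\tfrac{19}6L-\tfrac53k+\tfrac13m&\leq\big(\tfrac23\eta_1+2\gamma_1\big)+\big(\tfrac{13}6\eta_2+6\gamma_2\big)\\
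&\leq\tfrac{15}2(2k+m-L)-\tfrac73(L+m).
\end{align*}
This rearranges to the claim.
\end{proof}

\subsection{A bound useful for $\abs{A+A}$}
For sums we also need an upper bound on $\Phi$. It rests on the following lemma, which will be used again for the energy.

\begin{lemma}\label{lem-double}
Let $X,Y$ be steps and let $B$ be arbitrary. Take a copy $(B',X',Y')$ over $(B+X,B+Y)$, and put $D=B'-B$ and $q=\hh(X,Y,D)$. Then
\[2\hh(B,X,Y)-\hh(B+X,B+Y)\leq\hh(B,B')+q-\hh(D)\]
and
\[q\leq\min\big(\tfrac13\hh(D)-\tfrac23L,\ \sigma(X-Y)-2\rho(X-Y)\big).\]
\end{lemma}
\begin{proof}
The left side of the first inequality is $\hh(B,B',X,Y)\leq\hh(B,B')+\hh(X,Y\mid D)$. Since $D=X-X'=Y-Y'$, both $\hh(X\mid D)$ and $\hh(Y\mid D)$ are at most $-\frac13(\hh(D)+L)$ by \eqref{eq-pop}. This gives the first bound for $q$. The second holds because $X'-Y'=X-Y$, so that $q=\hh(X,Y,X')\leq\hh(X,Y)+\hh(X'\mid X'-Y')$.
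\end{proof}

\begin{lemma}\label{lem-sumphi}
Let $\nu$ be uniform and $\abs{A+A}=e^kN$. Every symmetric difference $B$ satisfies
\[48\Phi\leq34\sigma+12\rho+9k-17L.\]
\end{lemma}
\begin{proof}
Let $(B,X)$ attain $\Phi$. Put $\gamma=-\hh(X\mid B)$ and $\eta=\hh(B+X)$, so that $\Phi=\sigma-\gamma-\frac13\eta$. By symmetry we can choose $Y$, conditionally independent of $X$ given $B$, so that $(B,Y)$ has the law of $(-B,-X)$. Then $\hh(B,X,Y)=\sigma-2\gamma$ and $\hh(X,Y)\geq-\gamma$. Also $X-Y$ lies in $A+A$, so $r=\rho(X-Y)$ satisfies $r\leq k+\gamma$.

We estimate each term in Lemma~\ref{lem-double}. By \eqref{eq-two},
\[\hh(B+X,B+Y)\leq r+\tfrac32\eta-\tfrac12L.\]
The average of \eqref{eq-phi} and \eqref{eq-two}, the latter with $Z=D$ and $V=B$, is
\[\hh(B,B')\leq\rho+\tfrac13\sigma+\tfrac12\Phi+\tfrac34\hh(D)-\tfrac5{12}L.\]
Weighting the two bounds for $q$ by $\frac34$ and $\frac14$ gives
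\[q\leq\tfrac14\hh(D)-\tfrac12L+\tfrac14k-\tfrac12r.\]
The terms in $\hh(D)$ cancel, and we are left with
\begin{align*}
\tfrac53\sigma+\tfrac{17}{12}L&\leq4\gamma+\tfrac32\eta+\tfrac12r+\rho+\tfrac12\Phi+\tfrac14k\\
&\leq\tfrac92(\sigma-\Phi)+\rho+\tfrac12\Phi+\tfrac34k.\qedhere
\end{align*}
\end{proof}

\subsection{A bound useful for $E(A)$}
We now use the setting of Section~\ref{sec-en}. For a difference $B$ let
\[\Psi(B)=\max\big(\hh(B_1,B_2)-\tfrac13\hh(B_1-B_2)\big),\]
the maximum being over couplings of two variables with the law of $B$.

\begin{lemma}\label{lem-enphi}
Every difference $B$ satisfies $5\Phi\leq2\sigma+\rho+2t+\Psi+\Omega-\frac43L$.
\end{lemma}
\begin{proof}
Let $(B,X)$ attain $\Phi$, and define $\gamma,\eta$ as in the previous proof. Lemma~\ref{lem-popular} with $Z=B$ provides $Y$ and $V=X-Y$ with $\hh(B,X,Y)\geq\sigma-2\gamma-t+\rho(V)$. Put $T_1=B+X$ and $T_2=B+Y$. By Lemma~\ref{lem-double}, with the first bound for $q$, and by \eqref{eq-phi},
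\begin{equation}\label{eq-enlow}
2\big(\sigma-2\gamma-t+\rho(V)\big)-\hh(T_1,T_2)\leq\rho+\Phi-L.
\end{equation}
In the pair $(T_1,T_2)$, resample $T_i=B_i+X_i$ for $i=1,2$, where $(B_i,X_i)$ has the law of $(B,X)$. Put $R=(B_1-B_2)+X_1=V+X_2$. Using \eqref{eq-control} for the middle term,
\begin{align*}
\hh(T_1,T_2)+2(\sigma-\gamma-\eta)&\leq\hh(B_1,B_2)+\hh(X_1\mid B_1-B_2)+\hh(X_2\mid R)\\
&\leq\Psi-\tfrac13L+\hh(V,X_2)-\tfrac13\hh(R)\\
&\leq\Psi-\tfrac13L+\Omega+2\rho(V).
\end{align*}
Add this to \eqref{eq-enlow} and use $6\gamma+2\eta=6\sigma-6\Phi$.
\end{proof}

Averaging \eqref{eq-phi} with $\hh(B_1,B_2)\leq2\sigma$ gives a bound for $\Psi$ which recovers the exponent $27/50$. To do better we repeat the triangle count with $B$ in the role of a step.

\begin{lemma}\label{lem-psi}
Every difference $B$ satisfies $43\Psi\leq46\sigma+23\rho+17\Phi-\frac{26}3L$.
\end{lemma}
\begin{proof}
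Put $M=\rho+\Phi-\frac13L$. If $C$ and $C'$ have the law of $B$ then, by \eqref{eq-phi} and the definition of $\Psi$,
\begin{equation}\label{eq-MPsi}
\hh(C\mid C-C')\leq\min\big(M-\tfrac13\hh(C-C'),\ \Psi-\tfrac23\hh(C-C')\big).
\end{equation}
Let $(B_1,B_2)$ attain $\Psi$. Put $W=B_1-B_2$, $\beta=\hh(B_1,B_2)$, and $w=\hh(W)$, so that $\Psi=\beta-\frac13w$.

Let $B_2^*$ be a copy of $B_1$ over $B_2$, and let $(B_3,B_3^*)$ be a copy of $(B_2,B_2^*)$ over $(B_1,B_2-B_2^*)$. Then
\[\hh(B_1,B_2,B_3,B_2^*)\geq2(2\beta-\sigma)-(\sigma+w).\]
Put $V=B_2-B_3=B_2^*-B_3^*$ and $v=\hh(V)$. Bounding $\hh(B_2^*\mid V)$ by \eqref{eq-MPsi}, with weights $\frac58$ and $\frac38$, we find
\[\hh(B_1,B_2,B_3)\geq4\beta-3\sigma-w-\tfrac58M-\tfrac38\Psi+\tfrac{11}{24}v.\]
Now take a copy $(B_1',B_2',B_3')$ over $(W,V)$. The variable $D=B_i-B_i'$ does not depend on $i$, so \eqref{eq-MPsi} gives
\[2\hh(B_1,B_2,B_3)-\hh(W,V)\leq\hh(D)+\textstyle\sum_i\hh(B_i\mid D)\leq3M.\]
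Therefore
\begin{equation}\label{eq-psilow}
\hh(W,V)\geq8\beta-6\sigma-2w-\tfrac{17}4M-\tfrac34\Psi+\tfrac{11}{12}v.
\end{equation}

For an upper bound, resample $W=C_1-C_2$ in the pair $(W,V)$, where $(C_1,C_2)$ has the law of $(B_1,B_2)$. Put $R=V-C_2$. The variable $R+C_1=B_1-B_3$ has the law of $W$. Applying \eqref{eq-two} to $R+C_1$ and $-C_1$ gives
\[\hh(C_1\mid R)\leq\rho+\tfrac56w-\tfrac12L-\tfrac13\hh(R).\]
By \eqref{eq-mix},
\[\hh(V,C_2)\leq\tfrac12(\sigma+\rho)+\tfrac{11}{12}v-\tfrac14L+\tfrac13\hh(R).\]
The sum of these two left sides is at least $\hh(V,C_1,C_2)=\hh(W,V)+\beta-w$. Comparing with \eqref{eq-psilow},
\[9\beta-\tfrac{23}6w\leq\tfrac{13}2\sigma+\tfrac32\rho+\tfrac{17}4M+\tfrac34\Psi-\tfrac34L.\]
The left side equals $\frac{23}2\Psi-\frac52\beta\geq\frac{23}2\Psi-5\sigma$. Thus $43\Psi\leq46\sigma+6\rho+17M-3L$, as claimed.
\end{proof}

\subsection{Proof of Theorem~\ref{th-main}}
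\begin{proof}
By Lemma~\ref{lem-entropy} we have $e^{-L}\ll_\epsilon\kappa^{1-\epsilon}$, so it is enough to bound $k$ and $t$ from below by the stated multiples of $L$.

For differences, take $s=-1$. Testing the definition of $m$ on two independent uniform variables shows that $m\leq k$. Lemma~\ref{lem-diff} then gives $81k\geq49L$.

For sums, take $s=1$ and let $B$ be given by Lemma~\ref{lem-sumapp}. Combining that lemma with Lemma~\ref{lem-sumphi} and \eqref{eq-pop},
\[81L+16m\leq105k+78(2\rho-\sigma)-16(3\rho-\sigma)\leq183k-16L.\]
Thus $183k-16m\geq97L$. Adding $29$ times this to $16$ times the inequality of Lemma~\ref{lem-sum} gives $6907k\geq4061L$.

For the energy, let $B$ attain $\Omega$. Eliminating $\Psi$ between Lemmas~\ref{lem-enphi} and \ref{lem-psi} gives
\[198\Phi\leq132\sigma+66\rho+86t+43\Omega-66L.\]
Substitute $\Phi=\Omega+2\rho$. By \eqref{eq-pop} and \eqref{eq-t} we have $5\rho-2\sigma\geq t+L$, so
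\[155\Omega\leq86t-66L-66(5\rho-2\sigma)\leq20t-132L.\]
Since $\Omega\geq3L-7t$ by Lemma~\ref{lem-enapp}, we conclude that $1105t\geq597L$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Be75}
W. Beckner.
\newblock Inequalities in Fourier analysis.
\newblock {\em Ann. of Math. (2)}, 102:159--182, 1975.

\bibitem{Bl25}
T. F. Bloom.
\newblock Control and its applications in additive combinatorics.
\newblock arXiv:2501.09470.

\bibitem{CaCo09}
E. A. Carlen and D. Cordero-Erausquin.
\newblock Subadditivity of the entropy and its relation to Brascamp--Lieb type inequalities.
\newblock {\em Geom. Funct. Anal.}, 19:373--405, 2009.

\bibitem{Ch98}
M. Christ.
\newblock Convolution, curvature, and combinatorics: a case study.
\newblock {\em Internat. Math. Res. Notices}, (19):1033--1048, 1998.

\bibitem{CCS26}
A. Cochrane, T. Cochrane, and C. Spencer.
\newblock Stepanov's method and uniform sumset estimates in arbitrary finite fields.
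\newblock arXiv:2611.28533.

\bibitem{Cu25}
A. Cushman.
\newblock A note on the sum-product problem and the convex sumset problem.
\newblock arXiv:2512.13849.

\bibitem{CDW26}
A. Cushman, C. Demeter, and S. Wu.
\newblock Near optimal three-fold additive energy bound for points on convex curves.
\newblock arXiv:2608.12316.

\bibitem{JiSh26}
X. Jia and J. Shen.
\newblock Bounds for the real sum-product exponent.
\newblock arXiv:2612.49722.

\bibitem{Ma16}
P. Mazur.
\newblock Some results in set addition.
\newblock PhD thesis, University of Oxford, 2016.

\bibitem{RuSt22}
M. Rudnev and S. Stevens.
\newblock An update on the sum-product problem.
\newblock {\em Math. Proc. Cambridge Philos. Soc.}, 173:411--430, 2022.

\bibitem{ScSh11}
T. Schoen and I. D. Shkredov.
\newblock On sumsets of convex sets.
\newblock {\em Combin. Probab. Comput.}, 20:793--798, 2011.

\bibitem{Sh14}
X. Shao.
\newblock Large values of the additive energy in $\bbr^d$ and $\bbz^d$.
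\newblock {\em Math. Proc. Cambridge Philos. Soc.}, 156:327--341, 2014.

\bibitem{Sh13}
I. D. Shkredov.
\newblock Some new results on higher energies.
\newblock {\em Trans. Moscow Math. Soc.}, pages 31--63, 2013.

\bibitem{ZWZ26}
K. Zhang, Y. Wang, and Y. Zeng.
\newblock A refined sum-product estimate via higher energies.
\newblock arXiv:2609.25711.

\bibitem{Zh26}
Y. Zhi.
\newblock Expansion estimates via double-popular-sum methods and weighted collisions.
\newblock arXiv:2612.25515.

\end{thebibliography}
\end{document}
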